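\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\def\F{\overline F}
\def\vb{\overline v}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Ruin with Level-Dependent Premium Rate\\ and Arbitrary Claim Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a renewal risk process whose premium rate is a nonincreasing
function of the reserve and may tend to the critical value. The inter-claim
times have finite variance, and the claim sizes are only required to have a
finite mean. We bound the ruin probability from both sides by an explicit
double integral, built from the adjustment coefficient of the claims
truncated at half the current reserve. Under a mild regularity condition on
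the premium rate alone, ruin is certain if and only if this integral
diverges. When it converges, it gives the ruin probability up to constant
factors and a constant dilation of the initial reserve. Claims with infinite
variance or irregular tails, and the boundary case of Lamperti's
classification, are all included.
\end{abstract}

\section{Introduction}

In the Sparre Andersen model, claims $\xi_1,\xi_2,\ldots$ reach an insurer
at the epochs of a renewal process $N(t)$ with inter-arrival times
$\tau_1,\tau_2,\ldots$, while premiums come in at a constant rate $v$. The two
sequences are independent and consist of independent copies of $\xi\ge0$ and
$\tau>0$. We write $\F(y)=\P\{\xi>y\}$. Let $\psi(x)$ be the probability that
the reserve, started from $x$, ever becomes negative. The classical theory,
see \cite{AA}, answers two questions about $\psi$. First, apart from
degenerate cases, ruin can be avoided exactly when
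$$
v>v_c:=\E\xi/\E\tau .
$$
Second, $\psi(x)\le e^{-\gamma x}$ if the equation $\E e^{\gamma(\xi-v\tau)}=1$
has a positive root $\gamma$, the adjustment coefficient, whereas $\psi(x)$ is
of order $\int_x^\infty\F(y)dy$ if this integrated tail is subexponential.

We ask both questions for the reserve process
$$
R(t)=x+\int_0^tv(R(s))ds-\sum_{j=1}^{N(t)}\xi_j ,
$$
in which the premium rate depends on the current level. We say that
\emph{ruin is certain} if $\psi\equiv1$, and that \emph{survival is possible}
otherwise. Both questions are most delicate when the safety loading
$w(y):=v(y)-v_c$ vanishes at infinity.

For Poisson arrivals the problem is dual to that of the stationary law of a
storage process \cite{ASP}. Harrison and Resnick \cite{HR76,HR78} and
Brockwell, Resnick and Tweedie \cite{BRT} gave criteria in terms of a series
of iterated Volterra kernels, which is difficult to evaluate when $w\to0$.
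Asmussen and Nielsen \cite{AN} introduced the local adjustment coefficient and
proved a Lundberg inequality for light-tailed claims and nondecreasing $v$.
Subexponential claims with growing premium rates are treated by Asmussen
\cite{A98}, and storage processes with constant, linear and power release
rates by Bre\v sar, Mijatovi\'c and Sandri\'c \cite{BMS}.

If $w\to0$, the reserve at claim epochs is a Markov chain with asymptotically
zero drift. Lamperti's criteria \cite{L60} and their refinements
\cite{MAI,DKW} classify such chains under moment assumptions. Georgiou et al.\
\cite{GMPW} deal with infinite variance when the jumps have power tails.
The closest work to ours is that of Denisov, Gotthardt, Korshunov and Wachtel
\cite{DGKW}. For $w(y)\approx\theta/y$ and finite variances, they decide
whether ruin is certain unless $\theta$ equals a critical value. They also
find the order of $\psi$ in three situations:
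$w(y)\approx\theta/y$ with enough moments of $\xi$;
$w(y)\approx\theta/y$ with a regularly varying $\F$; and
$w(y)\approx\theta/y^\alpha$, $\alpha<1$, with a Weibull-type moment of $\xi$.
Each situation has its own formula and its own hypothesis on the claims.

Our aim is a single answer for all claim size distributions. Its form is
suggested by the case where $\tau$ and $\xi$ are exponential with parameters
$\lambda$ and $\beta$. There, see \cite[Chapter VIII]{AA},
$$
\psi(x)=c_0\int_x^\infty\frac1{v(u)}
\exp\Bigl\{-\int_0^u\Bigl(\beta-\frac\lambda{v(y)}\Bigr)dy\Bigr\}du ,
$$
and $\beta-\lambda/v(y)$ is the adjustment coefficient for the constant rate
$v(y)$. In general no such coefficient exists, but it does once the claims are
truncated. For large $y$ let
\begin{equation}\label{local}
X_y:=\min(\xi,y/2)-v(y)\tau,\qquad \mu(y):=-\E X_y,\qquad
\E e^{\gamma(y)X_y}=1,\quad\gamma(y)>0 .
\end{equation}
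Put $\Gamma(x):=\int_0^x\gamma(y)dy$ and
\begin{equation}\label{Psi}
\Psi_k(x):=\int_x^\infty\frac{\gamma(u)}{\mu(u)}
\int_0^ue^{\Gamma(y)-\Gamma(u)}\F(y/k)\,dy\,du,\qquad k>0 .
\end{equation}
The outer variable $u$ runs over levels above $x$. The exponential factor is
the cost of descending from $u$ to $y$ by truncated claims, and $\F(y/k)$
accounts for one large claim that ends the descent.

Let $v$ be nonincreasing and $\E\tau^2<\infty$. Theorem \ref{thm:main} shows
that, for every claim size distribution,
$$
c\,\Psi_{1/7}(x)\le\psi(x)\le C\,\Psi_3(x)
$$
whenever survival is possible. Theorem \ref{thm:sharp} adds a mild condition on
$w$, satisfied for instance if $yw(y)$ is bounded or eventually monotone, and
none on the claims. It states that survival is possible if and only if
$\Psi_3(0)<\infty$, and that in this case, for a constant $M$,
$$
c\,\Psi_3(Mx)\le\psi(x)\le C\,\Psi_3(x).
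$$
Sections \ref{sec:small} and \ref{sec:large} make the criterion explicit. For
example, if $w(y)\sim\theta/y^\alpha$ with $0<\alpha<1$, then survival is
possible exactly when $\E\xi^{1+\alpha}<\infty$. At the critical value of
$\theta$ left open in \cite{DGKW}, the answer involves both the second-order
term of $w$ and a logarithmic moment of the claims (Corollary \ref{cor:ex}).

The proofs use the concavity of $\Gamma$ twice. For the dual queueing chain it
gives a supermartingale, and so the upper bound. For the risk process itself it
gives a submartingale, and so the lower bound. No Taylor expansion in the claim
size is made in this construction, which is why it needs no higher moments of
$\xi$. Several ingredients come from earlier work. The duality goes back to
\cite{ASP,AS}. Correcting a test function by an integrable term, cutting the
claims at half the current level, and counting fatal claims by a renewal
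measure are devices used in \cite{DGKW}. Truncated exponential moments give
distribution-free estimates for sums of independent variables in
\cite{HK,KN}, and bounds for ruin with constant premium rate in \cite{JZ}.

We do not obtain asymptotic equivalences, and we do not treat
$\E\tau^2=\infty$. If $w$ and $\F$ are both irregular, we prove only the bounds
of Theorem \ref{thm:main} and not that they match.

\section{Bounds for a nonincreasing premium rate}\label{sec:bounds}

Except in Remark \ref{rem:nonmon}, we assume throughout that $v$ is
nonincreasing on $[0,\infty)$ and that, with $\vb:=v(0)<\infty$,
\begin{equation}\label{standing}
\E\xi<\infty,\qquad\E\tau^2<\infty,\qquad w(y)>0\ \text{ for all }y,\qquad
\P\{\xi>\vb\tau\}>0 .
\end{equation}
The last condition guarantees that ruin can happen. Given that, the first and
third exclude only cases where ruin is certain by comparison with a random walk.
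Constants $c,C\in(0,\infty)$ depend only on $v$ and the laws of $\xi$ and
$\tau$, and may change from line to line. We write $f\asymp g$ if
$cg\le f\le Cg$.

Fix $h>0$ and $y_0\ge1$ such that
$$
p:=\P\{\min(\xi,y_0/2)-\vb\tau>2h\}>0 .
$$
Define $X_y$ by \eqref{local} for $y\ge y_0$, and put $X_y:=X_{y_0}$ for all
real $y<y_0$. Each $X_y$ is bounded above, has negative mean and satisfies
$\P\{X_y>2h\}\ge p$. Hence $\gamma(y)$ exists and is unique. Since $X_y$ is
nondecreasing in $y$, both $\gamma$ and $\mu$ are nonincreasing, and $\Gamma$
is concave on $\R$. Note that
$$
\mu(y)=w(y)\E\tau+\E(\xi-y/2)^+,\qquad y\ge y_0 .
$$
Set $S(x):=\int_x^\infty e^{-\Gamma(u)}du$.

\begin{theorem}\label{thm:main}
Under \eqref{standing} the following statements hold.
\begin{itemize}
\item[(i)] If $\Psi_3(0)<\infty$, then survival is possible and
$\psi(x)\le C\Psi_3(x)$ for all $x\ge0$.
\item[(ii)] If survival is possible, then $\psi(x)\ge c\Psi_{1/7}(x)$ and
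$\psi(x)\ge cS(x)$ for all $x\ge0$. In particular, $\Psi_{1/7}(0)$ and $S(0)$
are finite.
\item[(iii)] Suppose that
\begin{equation}\label{cramer}
\int_0^\infty ye^{\Gamma(y)}\F(y)dy<\infty .
\end{equation}
Then survival is possible if and only if $S(0)<\infty$, and in that case
$\psi\asymp S$.
\end{itemize}
\end{theorem}

For the usual classes of claims this settles both questions, however slowly or
irregularly $v$ decreases. If $\F(y/2)\le C\F(y)$, as for regularly varying
tails, then all the $\Psi_k$ have the same order. So survival is possible if and
only if $\Psi_1(0)<\infty$, and then $\psi\asymp\Psi_1$. If $\xi$ has an
exponential moment and $w\to0$, then $\gamma\to0$ by \eqref{ratio} below, and
(iii) applies. The numbers $3$ and $1/7$ have not been optimised.

Let $V_y(t)$ be the reserve after a claim-free period of length $t$ started at
$y\ge0$, so that $\int_y^{V_y(t)}du/v(u)=t$. It is continuous and increasing
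in $y$, and
\begin{equation}\label{flow}
v_ct\le V_y(t)-y\le v(y)t,\qquad V_{y+a}(t)\le V_y(t)+a\quad(a\ge0).
\end{equation}
Until ruin, the reserve just after the $n$th claim satisfies
$R_n=V_{R_{n-1}}(\tau_n)-\xi_n$, with $R_0=x$.

\begin{lemma}\label{l:basic}
The function $\psi$ is positive and nonincreasing, and
$\psi(x+y)\ge\psi(x)\psi(y)$. If survival is possible, then $\psi(0)<1$ and
$\inf_x\psi(x)=0$.
\end{lemma}

\begin{proof}
Monotonicity follows from that of $V_y(t)$. The increments of $R_n$ lie between
$v_c\tau_n-\xi_n$ and $\vb\tau_n-\xi_n$. The latter variable is negative with
positive probability, so $\psi>0$. The former is centred and not identically
zero, so every level can be exceeded from $0$ before ruin with positive
probability. Thus $\psi(0)<1$ unless $\psi\equiv1$. If $\inf\psi>0$, then ruin
is certain by L\'evy's zero--one law.

Finally, drive two processes, started from $x$ and $x+y$, by the same claims.
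By \eqref{flow}, when the first is ruined the second is below $y$ or is already
ruined. The strong Markov property gives $\psi(x+y)\ge\psi(x)\psi(y)$.
\end{proof}

The equation for $\gamma(y)$ can be written as
\begin{equation}\label{K}
K(y):=\int_0^\infty e^{\gamma(y)t}\P\{X_y>t\}dt
=\int_0^\infty e^{-\gamma(y)t}\P\{X_y<-t\}dt .
\end{equation}
For $y\ge y_0$ put
$$
b(y):=\E\min(\xi,y/2)^2=2\int_0^{y/2}t\F(t)dt,\qquad
L(y):=\int_0^{y/2}(e^{\gamma(y)t}-1)\F(t)dt .
$$
The function $b$ is positive and nondecreasing, $b(y)/y^2$ is nonincreasing,
and $\E X_y^2\le Cb(y)$.

\begin{lemma}\label{l:local}
For $y\ge y_0$ we have $L(y)\asymp\mu(y)$ and
\begin{gather}
\int_0^\infty(e^{\gamma(y)t}-1)\P\{X_y>t\}dt\ge c\mu(y),\label{pos}\\
c\,b(y)\le\mu(y)/\gamma(y)\le C\,b(y)e^{y\gamma(y)/2}.\label{ratio}
\end{gather}
\end{lemma}

\begin{proof}
We drop the argument $y$. By \eqref{K},
$$
\mu=\int_0^\infty(e^{\gamma t}-1)\P\{X>t\}dt
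+\int_0^\infty(1-e^{-\gamma t})\P\{X<-t\}dt .
$$
The first integral is at least $2h^2p\gamma$ and the second is at most
$\gamma\vb^2\E\tau^2/2$. This proves \eqref{pos} and $\mu\ge c\gamma$. Next, by
independence and because $\gamma\le\gamma(y_0)$,
$$
1+\gamma\E\min(\xi,y/2)+\gamma L=\E e^{\gamma\min(\xi,y/2)}
=\frac1{\E e^{-\gamma v\tau}}=1+\gamma v\E\tau+O(\gamma^2)
$$
uniformly in $y$. So $|L-\mu|\le C\gamma$. We also have
$\gamma b/2\le L\le\gamma be^{y\gamma/2}/2$. As $L$ and $\mu$ both exceed
$c\gamma$, we get $L\asymp\mu$, and \eqref{ratio} follows.
\end{proof}

In both halves of the proof, concavity of $\Gamma$ has the right sign for the
claims and the wrong sign for the premiums. The resulting error is at most
$$
\varepsilon(y):=\int_0^\infty\bigl(e^{-t\gamma(y+t)}-e^{-t\gamma(y-t)}\bigr)
\P\{\vb\tau>t\}dt .
$$
The next lemma provides a bounded factor that absorbs it. Put
$r(y):=\int_{y/2}^\infty e^{\Gamma(z)}\F(z)dz$ if \eqref{cramer} holds, and
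$r(y):=0$ otherwise. In either case $r$ is nonincreasing and integrable on
$[0,\infty)$.

\begin{lemma}\label{l:A}
There are $y_1\ge2y_0$ and a nonincreasing Lipschitz function $A:\R\to[1,2]$
such that, for $y\ge y_1$ and both signs,
$$
hp\,|A(y)-A(y\pm h)|\ge2\varepsilon(y)+2r(y).
$$
\end{lemma}

\begin{proof}
For $u\ge h$ let
$$
\varepsilon^*(u):=\int_0^\infty
\bigl(e^{-t\gamma(u+t+h)}-e^{-t\gamma(u-t-h)}\bigr)\P\{\vb\tau>t\}dt+r(u-h).
$$
This function is bounded, and $\varepsilon^*(u)\ge\varepsilon(y)+r(y)$ when
$|u-y|\le h$. For fixed $t$, the function $u\mapsto e^{-t\gamma(u)}$ is
nondecreasing with values in $[0,1]$. The integral over $u$ of the difference
in brackets therefore telescopes and is at most $2(t+h)$. Since
$\E\tau^2<\infty$, the function $\varepsilon^*$ is integrable. Take
$$
A(y):=1+\frac2{h^2p}\int_{\max(y,\,y_1-h)}^\infty\varepsilon^*(u)du ,
$$
with $y_1\ge2y_0+2h$ so large that $A\le2$.
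\end{proof}

For $x,z\ge0$ and real $y$ define
$$
T_x(y):=\int_{x\vee y}^\infty\frac{\gamma(u)}{\mu(u)}e^{\Gamma(y)-\Gamma(u)}du,
\qquad G(x,z):=\int_0^zT_x(y)dy .
$$
By Fubini's theorem and \eqref{ratio},
\begin{equation}\label{PsiG}
\Psi_k(x)=\int_0^\infty T_x(y)\F(y/k)dy=\E G(x,k\xi),\qquad T_x(0)\le CS(x).
\end{equation}
The function $T_x$ is either finite everywhere or infinite everywhere.

\begin{lemma}\label{l:T}
Let $T_x$ be finite. Then $T_x$ is nondecreasing, $e^{-\Gamma}T_x$ is
nonincreasing, and $T_x(y)\ge1/\mu(y)$ for $y\ge x$. Moreover, for $t>0$,
\begin{equation}\label{Tup}
T_x(y+t)\le e^{\gamma(y)t}T_x(y)-\I\{y>x\}\frac{e^{\gamma(y)t}-1}{\mu(y)} .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Gamma(\infty)=\infty$. Otherwise $u\gamma(u)\le\Gamma(u)$ would be
bounded, and \eqref{ratio} together with $b(u)\le u\E\xi$ would give
$\gamma(u)/\mu(u)\ge c/u$ for large $u$, making $T_x$ infinite. Since $\mu$ is
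nonincreasing, it follows that $T_x\ge1/\mu$ on $[x,\infty)$. Almost
everywhere, $T_x'=\gamma T_x$ below $x$ and $T_x'=\gamma(T_x-1/\mu)$ above $x$.
This gives both monotonicity statements, and \eqref{Tup} for $y\le x$. If
$u\ge y>x$, then $T_x'(u)\le\gamma(y)(T_x(u)-1/\mu(y))$, and \eqref{Tup}
follows by Gronwall's inequality.
\end{proof}

\subsection{Proof of the upper bounds}

Let $D_t(y):=\inf\{x\ge0:V_x(t)\ge y\}$. For $x\ge0$, the inequality
$V_x(t)\ge y$ is equivalent to $x\ge D_t(y)$. By induction, the first $n$
claims cause no ruin if and only if
$$
x\ge D_{\tau_1}\bigl(\xi_1+D_{\tau_2}(\xi_2+\cdots+D_{\tau_n}(\xi_n))\bigr).
$$
Reversing the order of the pairs $(\tau_j,\xi_j)$, we obtain
\begin{equation}\label{dual}
\psi(x)=\lim_{n\to\infty}\P\{W_n>x\},\qquad
W_0:=0,\quad W_n:=D_{\tau_n}(W_{n-1}+\xi_n).
\end{equation}
Put $Y_0:=0$ and $Y_n:=W_{n-1}+\xi_n$, so that $Y_n\ge W_n$. This is a Markov
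chain which moves from $y$ to $D_\tau(y)+\xi$. Since $v\ge v(y)$ on $[0,y]$,
\begin{equation}\label{drain}
D_\tau(y)\le(y-v(y)\tau)^+ .
\end{equation}

Assume either that $\Psi_3(0)<\infty$, or that \eqref{cramer} holds and
$S(0)<\infty$. Fix $x\ge y_1$ and write $T=T_x$, which is finite by
\eqref{PsiG}. Our test function is
$$
f(y):=\int_0^yA(u)T(u)du,\qquad y\in\R .
$$
All constants below are independent of $x$.

\begin{lemma}\label{l:super}
For $y\ge y_1$,
$$
\E f(y+X_y)-f(y)\le-c\,\I\{y>x\}-2r(y)T(y).
$$
\end{lemma}

\begin{proof}
The left-hand side equals $J_+-J_-$, where
$$
J_\pm:=\int_0^\infty A(y\pm t)T(y\pm t)\P\{\pm X_y>t\}dt .
$$
For $t>0$,
$$
A(y+t)T(y+t)\le A(y)T(y+t)-(A(y)-A(y+t))T(y).
$$
Apply \eqref{Tup} and \eqref{pos} to the first term, and integrate the second
over $[h,2h]$ only. This gives
$$
J_+\le A(y)T(y)K(y)-c\,\I\{y>x\}-hp\,(A(y)-A(y+h))T(y).
$$
On the other hand,
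$T(y-t)\ge T(y)e^{\Gamma(y-t)-\Gamma(y)}\ge T(y)e^{-t\gamma(y-t)}$ and
$\P\{X_y<-t\}\le\P\{\vb\tau>t\}$. Hence, by \eqref{K},
$$
J_-\ge A(y)T(y)(K(y)-\varepsilon(y)).
$$
It remains to use Lemma \ref{l:A} and $A\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and of the upper bound in (iii)]
Let $y\ge y_1$, $m:=(y-v(y)\tau)^+$ and $\xi':=\min(\xi,y/2)$. As $m\le y$,
$$
\E\bigl(f(m+\xi)-f(m+\xi')\bigr)\le
\Delta(y):=2\int_{y/2}^\infty T(y+z)\F(z)dz .
$$
Further, $m+\xi'=y+X_y$ unless $m=0$, and in all cases
$$
f(m+\xi')-f(y+X_y)\le f(\xi)-f(-\vb\tau)\le f(\xi)+2T(0)\vb\tau .
$$
From a state $y<y_1$ the chain moves to a point below $y_1+\xi$. Combining
these facts with \eqref{drain} and Lemma \ref{l:super}, we get
\begin{equation}\label{foster}
\E\{f(Y_{n+1})\mid Y_n=y\}-f(y)\le-c\,\I\{y>x\}+\Lambda
\quad\text{for all }y\ge0,
\end{equation}
where
$$
\Lambda:=\sup_{y\ge y_1}\bigl(\Delta(y)-2r(y)T(y)\bigr)^+
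+\E f(y_1+\xi)+2T(0)\vb\E\tau .
$$

Suppose first that $\Psi_3(0)<\infty$. Since $y+z\le3z$ for $z\ge y/2$, we have
$\Delta(y)\le\frac23\Psi_3(x)$. Also
$$
\E f(y_1+\xi)\le f(3y_1/2)+\E f(3\xi)\le CT(0)+2\Psi_3(x),
$$
and $3T(0)\E\xi\le\Psi_3(x)$. Thus $\Lambda\le C\Psi_3(x)$.

Now suppose that \eqref{cramer} holds and $S(0)<\infty$. By Lemma \ref{l:T} and
the concavity of $\Gamma$, we have $T(y+z)\le T(y)e^{\Gamma(z)}$ for $y,z\ge0$.
Hence $\Delta\le2rT$ and $\E f(y_1+\xi)\le CT(0)$. Thus $\Lambda\le CS(x)$.

In both cases \eqref{foster} yields
$$
0\le\E f(Y_n)\le n\Lambda-c\sum_{j<n}\P\{Y_j>x\}.
$$
Dividing by $n$ and using \eqref{dual}, we find $\psi(x)\le C\Lambda$. The
bound tends to zero as $x\to\infty$, so survival is possible. The range
$x<y_1$ is covered by enlarging $C$.
\end{proof}

\subsection{Proof of the lower bounds}

In this subsection survival is assumed to be possible. For $x\ge y_0$ define,
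using the same claims as for $R_n$,
$$
Z_0:=x,\qquad
Z_{n+1}:=\max\bigl(y_0,\ Z_n+v(Z_n)\tau_{n+1}-\min(\xi_{n+1},Z_n/2)\bigr).
$$
This chain moves from $y$ to $\max(y_0,y-X_y)\ge y/2$. By \eqref{flow} and
induction, $R_n\le Z_n$ until ruin. The increments of $Z_n$ dominate those of
the centred nondegenerate random walk with steps $v_c\tau_n-\xi_n$. Hence
\begin{equation}\label{limsup}
\limsup_{n\to\infty}Z_n=\infty\quad\text{a.s.}
\end{equation}
Put $g:=Ae^{-\Gamma}$, a decreasing function.

\begin{lemma}\label{l:sub}
If $y\ge y_1$ and $\phi'=-g$ on $[y/2,\infty)$, then $\E\phi(y-X_y)\ge\phi(y)$.
Moreover, $S(0)<\infty$ and
\begin{equation}\label{hit}
\psi(x)\ge\frac{S(x)}{2S(y/2)}\,\psi(y),\qquad x\ge y\ge y_1 .
\end{equation}
\end{lemma}

\begin{proof}
We have
$$
\E\phi(y-X_y)-\phi(y)=\int_0^\infty g(y-t)\P\{X_y>t\}dt
-\int_0^\infty g(y+t)\P\{X_y<-t\}dt .
$$
Since $\gamma$ and $A$ are nonincreasing,
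\begin{align*}
e^{\Gamma(y)}g(y-t)&\ge A(y)e^{\gamma(y)t}+A(y-t)-A(y),\\
e^{\Gamma(y)}g(y+t)&\le A(y)e^{-t\gamma(y+t)} .
\end{align*}
By \eqref{K}, the difference of the two integrals is at least
$$
e^{-\Gamma(y)}\bigl(hp\,(A(y-h)-A(y))-A(y)\varepsilon(y)\bigr),
$$
which is nonnegative by Lemma \ref{l:A}.

Let $\nu:=\min\{n:Z_n\le y\}$. Then $Z_{n\wedge\nu}\ge y/2$, and
$\psi(x)\ge\P\{\nu<\infty\}\psi(y)$ because $R_n\le Z_n$. The process
$\int_{y/2}^{Z_{n\wedge\nu}}g(u)du$ is a nonnegative supermartingale, so it
converges to a finite limit. If $S(0)=\infty$, then \eqref{limsup} forces
$\nu<\infty$ a.s. This gives $\inf\psi\ge\psi(y)>0$, contrary to Lemma
\ref{l:basic}. So $S(0)<\infty$.

Now take $\phi(u):=\int_u^\infty g$, which lies between $S(u)$ and $2S(u)$. The
bounded submartingale $\phi(Z_{n\wedge\nu})$ tends to $0$ on $\{\nu=\infty\}$,
again by \eqref{limsup}. Hence $\phi(x)\le\phi(y/2)\P\{\nu<\infty\}$, and
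\eqref{hit} follows.
\end{proof}

Let $H_x(z):=\sum_{n\ge0}\P\{Z_n\le z\mid Z_0=x\}$ be the renewal function of
the chain.

\begin{lemma}\label{l:green}
For all $x,a\ge y_1$ we have $G(x,a)\le CH_x(6a)$.
\end{lemma}

\begin{proof}
We may assume that $H_x(6a)<\infty$. Write $G(x,a)=\int_x^\infty q(u)du$, where
$$
q(u):=\frac{\gamma(u)}{\mu(u)}\int_0^{a\wedge u}e^{\Gamma(y)-\Gamma(u)}dy .
$$
We bound the parts $u\ge3a$ and $u\le3a$ by two test functions. Both are
constant on $(-\infty,y_0]$, so the maximum in the definition of $Z_n$ plays no
role.

\emph{The part $u\ge3a$.} Let $\chi$ be equal to $0$ on $(-\infty,2a]$, equal
to $1$ on $[3a,\infty)$, and linear in between. Put
$\phi(y):=\int_y^\infty\chi g$. For $y>6a$ we have $\E\phi(y-X_y)\ge\phi(y)$ by
Lemma \ref{l:sub}. Since $(\chi g)'\le g(2a)/a$ almost everywhere, for
$y_0\le y\le6a$ we have
$$
\E\phi(y-X_y)-\phi(y)\ge-\chi(y)g(y)\mu(y)-\frac{g(2a)}{2a}\E X_y^2\ge-d,
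$$
where $d:=Ce^{-\Gamma(2a)}(\mu(2a)+b(a)/a)$. Thus
$\phi(Z_n)+d\sum_{j<n}\I\{Z_j\le6a\}$ is a submartingale bounded in $L^1$. It
follows that $\phi(Z_n)$ converges a.s., and the limit is $0$ by
\eqref{limsup}. As $\phi$ is bounded,
\begin{equation}\label{G1}
S(x\vee3a)\le\phi(x)\le d\,H_x(6a).
\end{equation}
Next, $\int_0^ae^{\Gamma(y)}dy\le e^{\Gamma(a)}\min(a,1/\gamma(2a))$. By
\eqref{ratio},
$$
\frac{\mu(2a)}{\gamma(2a)}\le Cb(a)e^{a\gamma(2a)}
\le Cb(a)e^{\Gamma(2a)-\Gamma(a)} .
$$
These two bounds give $d\int_0^ae^{\Gamma(y)}dy\le Cb(a)$. For $u\ge3a$ we have
$\gamma(u)/\mu(u)\le C/b(a)$, and therefore $q(u)\le Ce^{-\Gamma(u)}/d$. So
\eqref{G1} gives
$$
\int_{x\vee3a}^\infty q(u)du\le CH_x(6a).
$$

\emph{The part $u\le3a$.} This is present only if $x\le3a$. Now take
$\phi(y):=((y-3a)^+)^2$. For $y_0\le y\le6a$,
$$
\E\phi(y-X_y)-\phi(y)\le2(y-3a)^+\mu(y)+\E X_y^2\le Cad',
$$
where $d':=\mu(3a)+b(a)/a$. Stop the chain when it first exceeds $6a$. Optional
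stopping and Fatou's lemma give $9a^2\le Cad'H_x(6a)$, that is,
$a/d'\le CH_x(6a)$.

Let $x\le u\le3a$. The integral in $q(u)$ is at most $\min(u,1/\gamma(u))$, so
$q(u)\le C/(\mu(u)+b(u)/u)$ by \eqref{ratio}. We have $\mu(3a)\le\mu(u)$ and
$$
b(a)\le b(3a)\le b(u)+3a\E(\xi-u/2)^+\le3a\bigl(b(u)/u+\mu(u)\bigr).
$$
Hence $q(u)\le C/d'$, and $\int_x^{3a}q(u)du\le Ca/d'\le CH_x(6a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and the rest of (iii)]
The bound $\psi\ge cS$ follows from \eqref{hit} with $y=y_1$. This also
completes (iii).

Let $x\ge y_1$, and let $N^*$ be the number of $n\ge0$ with
$\xi_{n+1}>Z_n+\vb\tau_{n+1}$. Any such claim causes ruin if ruin has not
happened earlier. So from every starting point $y\ge y_0$ the event
$\{N^*\ge1\}$ has probability at most $\psi(y)\le\psi(0)<1$. By the strong
Markov property, $\P\{N^*\ge j\}\le\psi(x)\psi(0)^{j-1}$, whence
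$\E N^*\le C\psi(x)$. Choose $t_0$ with $\P\{\vb\tau<t_0\}\ge1/2$. By
independence, $\E N^*\ge\frac12\E H_x(\xi-t_0)$.

Put $a_0:=\max(y_1,t_0)$. If $\xi>7a_0$, then $6\xi/7\le\xi-t_0$. Lemma
\ref{l:green} and \eqref{PsiG} now yield
$$
\Psi_{1/7}(x)=\E G(x,\xi/7)\le G(x,a_0)+C\,\E H_x(\xi-t_0)
\le CS(x)+C\psi(x)\le C\psi(x).
$$
In particular $\Psi_{1/7}(0)<\infty$, and the bound extends to $x<y_1$ because
$\psi(y_1)>0$.
\end{proof}

\section{Criterion for certain ruin and sharpness of the bounds}

From now on the claims remain arbitrary, and we ask for some regularity of the
loading: there is a constant $\kappa$ such that
\begin{equation}\label{reg}
1+xw(x)\le\kappa\,(1+yw(y))\quad\text{for all }0\le x\le y .
\end{equation}
This holds if $yw(y)$ is bounded, if $yw(y)$ is eventually monotone, or if $w$
is regularly varying with index greater than $-1$.

\begin{theorem}\label{thm:sharp}
Assume \eqref{standing} and \eqref{reg}. Then survival is possible if and only
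if $\Psi_3(0)<\infty$. In that case there is a constant $M\ge1$ such that
\begin{equation}\label{sharp}
c\,\Psi_3(Mx)\le\psi(x)\le C\,\Psi_3(x)\quad\text{for all }x\ge0 .
\end{equation}
\end{theorem}

Thus the capital needed to bring the ruin probability down to $\delta$ lies
between $\Psi_3^{-1}(\delta/c)/M$ and $\Psi_3^{-1}(\delta/C)$, for all small
$\delta$. The theorem also has a queueing interpretation. The variable $W_n$ in
\eqref{dual} is the workload found by an arriving customer in a $GI/G/1$ queue
that works at speed $v(y)$ when the workload is $y$. So this workload has a
proper limit law if and only if $\Psi_3(0)<\infty$, and \eqref{sharp} describes
its tail.

Under \eqref{reg}, the function $yw(y)$ either is bounded or tends to infinity.
In view of Theorem \ref{thm:main}(i), Theorem \ref{thm:sharp} follows from
Theorems \ref{thm:small} and \ref{thm:large} below, which treat these two
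cases. Both rely on the following necessary condition.

\begin{lemma}\label{l:nec}
Assume \eqref{reg} and put $\widetilde w(y):=w(y)+1/y$. If survival is
possible, then $\int_1^\infty\F(y)/\widetilde w(y)\,dy<\infty$.
\end{lemma}

\begin{proof}
The function $\widetilde w$ is decreasing, and
$\widetilde w(y)\le\kappa k\widetilde w(ky)$ for $k\ge1$. By Theorem
\ref{thm:main}(ii) and Lemma \ref{l:T},
\begin{equation}\label{nec0}
\int_0^\infty\frac{\F(7u)}{\mu(u)}du\le\Psi_{1/7}(0)<\infty .
\end{equation}
Let $m(y):=\E(\xi-y)^+$. The part of this integral over $(2y,\infty)$ is at
least $m(14y)/(7\mu(2y))$. Hence, as $y\to\infty$,
$$
m(14y)=o(\mu(2y))=o\bigl(\widetilde w(y)+m(y)\bigr).
$$
The locally bounded function $q:=m/\widetilde w$ therefore satisfies
$q(14y)\le(1+q(y))/2$ for all large $y$, and so it is bounded. It follows that
$\mu(u)\le C\widetilde w(7u)$ for $u\ge y_0$. Substitute this into
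\eqref{nec0}.
\end{proof}

\section{Safety loading of order at most $1/x$}\label{sec:small}

In this range $\Gamma$ can be replaced by an elementary function. Put
$\eta:=\xi-v_c\tau$ and
\begin{gather*}
\sigma^2(y):=\E\min(\eta^2,1+y^2),\qquad
Q(x):=\int_0^x\frac{2w(y)\E\tau}{\sigma^2(y)}dy,\\
\Phi(x):=\int_x^\infty\int_0^ue^{Q(y)-Q(u)}\F(y)\,dy\,du .
\end{gather*}

\begin{theorem}\label{thm:small}
Assume \eqref{standing} and let $yw(y)$ be bounded. Then survival is possible
if and only if $\Phi(0)<\infty$, and in that case
$\psi\asymp\Phi\asymp\Psi_3$. In particular, ruin is certain if
$\E\xi^2=\infty$.
\end{theorem}

\begin{proof}
If survival is possible, then $\E\xi^2<\infty$ by Lemma \ref{l:nec}. The same
is true if $\Phi(0)<\infty$, because $Q'(u)\le C/u$ gives
$\int_y^{2y}e^{Q(y)-Q(u)}du\ge cy$. So we may assume that $\E\xi^2<\infty$.

Then $\mu(y)\le C/y$, and \eqref{ratio} gives first $\gamma(y)\le C/y$ and then
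$\mu\asymp\gamma$. Consequently
$$
T_x(21y)\le e^{\Gamma(21y)-\Gamma(y)}T_x(y)\le CT_x(y).
$$
By \eqref{PsiG}, we get $\Psi_{1/7}\le\Psi_1\le\Psi_3\le C\Psi_{1/7}$. Lemma
\ref{l:Q} in the Appendix shows that $\Gamma-Q$ is bounded, so
$\Psi_1\asymp\Phi$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:ex}
Assume \eqref{standing}, and let $\sigma^2:=\E\eta^2$ and
$\E\tau^2\log(1+\tau)$ be finite.
\begin{itemize}
\item[(i)] Let $w(y)=\theta/y$ for large $y$, with
$\rho:=2\theta\E\tau/\sigma^2-1>0$. If $\E\xi^2\log(1+\xi)<\infty$, then
$$
\psi(x)\asymp\E\bigl\{\xi^2\min(1,\xi/x)^\rho\bigr\},\qquad x\ge1 .
$$
\item[(ii)] Let $a\ge0$ and, for large $y$,
$$
w(y)=\frac{\sigma^2}{2y\,\E\tau}\Bigl(1+\frac a{\log y}\Bigr).
$$
Then survival is possible if and only if $a>1$ and
$\E\xi^2\log(1+\xi)<\infty$.
\end{itemize}
\end{corollary}

Part (i) gives the order $x^{-\rho}$ if $\E\xi^{\rho+2}<\infty$, and the order
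$x^2\F(x)$ if $\F$ is regularly varying with index in $(-\rho-2,-2)$. These are
the results of Sections 4 and 6 of \cite{DGKW}; for the integrable
perturbations of $w$ allowed there, see Remark \ref{rem:nonmon}. Part (ii)
shows that at the boundary finite variance of the claims is not enough for
survival, however large $a$ is.

\begin{proof}
If $\E\xi^2\log(1+\xi)<\infty$, then $(\sigma^2-\sigma^2(y))/y$ is integrable
at infinity. So replacing $\sigma^2(y)$ by $\sigma^2$ changes $Q$ by a bounded
function. In (i) this gives $e^{Q(y)}\asymp(1+y)^{\rho+1}$ and
$$
\Phi(x)\asymp\int_0^\infty y\min(1,y/x)^\rho\,\F(y)dy,\qquad x\ge1,
$$
which is the claim. In (ii) it gives $e^{Q(y)}\asymp y\log^ay$ for $y\ge2$.
Then $\int_y^\infty e^{Q(y)-Q(u)}du$ is infinite if $a\le1$ and is of order
$y\log y$ if $a>1$. So $\Phi(0)<\infty$ exactly when $a>1$.

It remains to show in (ii) that $\Phi(0)<\infty$ implies the logarithmic
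moment. Put $m_2(y):=\int_y^\infty t\F(t)dt$ and $\delta(y):=m_2(y)+1/\log y$,
a decreasing function on $(1,\infty)$. Since
$$
\sigma^2-\sigma^2(u)\le2m_2(u)+\E\{v_c^2\tau^2;\ v_c\tau>u\},
$$
for large $u$ the derivative $Q'(u)$ is at most $(1+C\delta(u))/u$ plus an
integrable function. Hence, for large $y$,
$$
\int_y^\infty e^{Q(y)-Q(u)}du\ge c\int_y^\infty(y/u)^{1+C\delta(y)}du
\ge\frac{cy}{\delta(y)} ,
$$
and so $\int^\infty t\F(t)/\delta(t)\,dt<\infty$. The tail of this integral
beyond $y$ is at least $m_2(y)/\delta(y)$, which must therefore tend to zero.
Thus $\delta(y)\sim1/\log y$, and $\int^\infty t\F(t)\log t\,dt<\infty$.
\end{proof}

\section{Safety loading much larger than $1/x$}\label{sec:large}

Here the criterion takes a simpler form, but the sharpness of the bounds is
harder to prove. Put
$$
I(x):=\int_x^\infty\frac{\F(y)}{w(y)}dy .
$$

\begin{theorem}\label{thm:large}
Assume \eqref{standing} and \eqref{reg}, and let $yw(y)\to\infty$. Then
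survival is possible if and only if $I(0)<\infty$. In that case, for each fixed
$k>0$,
\begin{equation}\label{Psiform}
\Psi_k(x)\asymp\frac1{w(x)}\int_0^xe^{\Gamma(y)-\Gamma(x)}\F(y/k)dy+I(x/k),
\end{equation}
and \eqref{sharp} holds. If in addition $I(x/2)\le CI(x)$ for all $x$, then
$\psi\asymp I$.
\end{theorem}

For $w(y)\sim\theta/y^\alpha$ with $0<\alpha<1$, the criterion reads
$\E\xi^{1+\alpha}<\infty$. If $\F$ is regularly varying with index less than
$-1-\alpha$, then $\psi(x)\asymp x^{1+\alpha}\F(x)$ for $x\ge1$.

The light-tailed case of Section 5 of \cite{DGKW} is also covered. It assumes
that $\E\exp(s\xi^{1-\alpha})<\infty$ for some $s>r_1/(1-\alpha)$, where
$r_1=2\theta\E\tau/\E\eta^2$. Fatou's lemma, applied to the identity
$\mu/\gamma=\gamma^{-2}\E(e^{\gamma X_y}-1-\gamma X_y)$, then gives
$\gamma(y)\le(r_1+o(1))y^{-\alpha}$. So \eqref{cramer} holds and
$\psi\asymp S$, with only two moments of $\tau$.

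The necessity of $I(0)<\infty$ is Lemma \ref{l:nec}. For the rest of the
section assume that $I(0)<\infty$. Condition \eqref{reg} now gives
\begin{equation}\label{almost}
yw(y)\le Cuw(u)\quad\text{for }0\le y\le u,\ u\ge1 .
\end{equation}
In particular, $w(ky)\asymp w(y)$ for each fixed $k>0$. Since
$\E(\xi-y/2)^+\le w(y/2)I(0)$, we have $\mu\asymp w$. By \eqref{almost} and
dominated convergence,
$$
b(y)=2\int_0^{y/2}tw(t)\frac{\F(t)}{w(t)}dt=o(yw(y)).
$$
The upper bound in \eqref{ratio} then shows that
$$
\ell(y):=y\gamma(y)\to\infty .
$$
Fix $y_2\ge y_1$ such that $\ell\ge2$ on $[y_2,\infty)$. Then
\begin{equation}\label{square}
e^{\Gamma(u)-\Gamma(y)}\ge(u/y)^2,\qquad y_2\le y\le u .
\end{equation}
For such $y$ and $u$, \eqref{almost} gives
$1/\mu(u)\le Ce^{(\Gamma(u)-\Gamma(y))/2}/w(y)$, whence $T_0(y)\le C/w(y)$.
Together with Lemma \ref{l:T}, this gives $T_0\asymp1/w$ on $[0,\infty)$. Now
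$T_x(y)=e^{\Gamma(y)-\Gamma(x)}T_0(x)$ for $y\le x$, and $T_x(y)=T_0(y)$ for
$y\ge x$. So \eqref{Psiform} follows from \eqref{PsiG}.

In particular $\Psi_3(0)<\infty$. By Theorem \ref{thm:main}, survival is
possible, $\psi\le C\Psi_3$, and
\begin{equation}\label{low}
\frac1{w(x)}\int_0^xe^{\Gamma(y)-\Gamma(x)}\F(7y)dy+I(7x)\le C\psi(x).
\end{equation}

We have to pass from $\F(7y)$ to $\F(y/3)$. For a claim of size about $y$ this
costs a factor $e^{\Gamma(21y)-\Gamma(y)}$, while dilating $x$ gains a factor
governed by $\ell$ near $x$. The difficulty is that $\ell$ may be much larger
at low levels than near $x$. The next lemma shows that such a drop in $\ell$
can only be caused by large claims, which themselves make ruin likely enough.

\begin{lemma}\label{l:drop}
There is a constant $B$ such that, if $y_2\le z\le y$ and
$\ell(z)\ge B\ell(y)$, then $\psi(4z)\ge e^{-C\ell(y)}$.
\end{lemma}

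\begin{proof}
By convexity of the exponential, the relation $L\asymp w$ and \eqref{almost},
$$
\int_0^{z/2}(e^{\gamma(y)t}-1)\F(t)dt\le\frac{\gamma(y)}{\gamma(z)}L(z)
\le\frac z{By}L(z)\le\frac CB\,L(y).
$$
Choose $B$ so that the last expression is at most $L(y)/2$. Then
\begin{align*}
cw(y)\le\int_{z/2}^{y/2}(e^{\gamma(y)t}-1)\F(t)dt
&\le\gamma(y)e^{\ell(y)/2}\int_{z/2}^{y/2}tw(t)\frac{\F(t)}{w(t)}dt\\
&\le C\ell(y)e^{\ell(y)/2}w(y)I(z/2).
\end{align*}
Hence $I(z/2)\ge ce^{-\ell(y)}$. By \eqref{low} and $\ell(y)\ge2$, we get
$\psi(z/14)\ge e^{-C\ell(y)}$. Finally, $\psi(4z)\ge\psi(z/14)^{56}$ by Lemma
\ref{l:basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We first prove the lower bound in \eqref{sharp}. It suffices to consider
$x\ge y_2$. Let $M>21$, to be chosen later. Constants written $C$ do not depend
on $x$ or $M$. Put
$$
\ell_*:=\inf_{21x\le u\le Mx}\ell(u)\ge2,\qquad\text{so that}\qquad
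\Gamma(Mx)-\Gamma(21x)\ge\ell_*\log(M/21).
$$
In \eqref{Psiform} for $\Psi_3(Mx)$, split the integral at $21x$ and substitute
$21y$ for $y$ in the lower part. This gives
\begin{equation}\label{split}
\Psi_3(Mx)\le C_M\bigl(e^{-\ell_*\log(M/21)}J+I(7x)\bigr),
\end{equation}
where
$$
J:=\frac1{w(x)}\int_0^xe^{\Gamma(21y)-\Gamma(21x)}\F(7y)dy .
$$
We claim that
\begin{equation}\label{claim}
J\le e^{C_0\ell_*}\psi(x)
\end{equation}
with $C_0>0$ independent of $x$ and $M$. Given this, the choice $M=21e^{C_0}$
in \eqref{split}, together with \eqref{low}, proves \eqref{sharp}.

Let $E:=\{u\in[y_2,21x]:\ell(u)\ge2B\ell_*\}$. Put $z:=\sup E$, or $z:=y_2$ if
$E$ is empty. Then
\begin{equation}\label{zprop}
\psi(2z)\ge e^{-C\ell_*},\qquad
\Gamma(21y)-\Gamma(y)\le C\ell_*\quad\text{for }z\le y\le x .
\end{equation}
The second bound holds because $\ell<2B\ell_*$ on $(z,21x]$. The first is
trivial if $E$ is empty. Otherwise it follows from Lemma \ref{l:drop}, applied
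to a point of $E$ in $[z/2,z]$ and a point of $[21x,Mx]$ at which
$\ell\le2\ell_*$.

By \eqref{zprop} and \eqref{low}, the range $z<y\le x$ contributes at most
$Ce^{C\ell_*}\psi(x)$ to $J$. Let $z_1:=\min(z,x)$. By \eqref{almost} and
\eqref{square},
$$
w(y)e^{\Gamma(21y)}\le Cw(z_1)e^{\Gamma(21z_1)},\qquad0\le y\le z_1 .
$$
Also $\int_0^\infty\F(7y)/w(y)\,dy\le I(0)$ and $w(z_1)/w(x)\le Cx/z_1$. So the
range $y\le z_1$ contributes at most $CJ_1$, where
$$
J_1:=\frac x{z_1}\,e^{\Gamma(21z_1)-\Gamma(21x)} .
$$
If $z\ge x/2$, then $J_1\le2$, while $\psi(x)\ge\psi(2z)\ge e^{-C\ell_*}$.
If $z<x/2$, we apply \eqref{hit} with $y=2z$. We have
$S(z)\le ze^{-\Gamma(z)}$ by \eqref{square}, and $S(x)\ge xe^{-\Gamma(21x)}$.
Hence, by \eqref{zprop},
$$
\psi(x)\ge\frac x{2z}\,e^{\Gamma(z)-\Gamma(21x)}\psi(2z)\ge e^{-C\ell_*}J_1 .
$$
Since $\ell_*\ge2$, constant factors can be absorbed into the exponent. This
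proves \eqref{claim}.

Finally, suppose that $I(x/2)\le2^nI(x)$ for all $x$. Then $\psi\ge cI$ by
\eqref{low}. Let $x\ge1$ and $0\le y\le x$. Since $\ell\to\infty$, and by
\eqref{almost},
$$
e^{\Gamma(y)-\Gamma(x)}\frac{w(y)}{w(x)}\le C\Bigl(\frac{1+y}x\Bigr)^{n+1},
\qquad I(y/3)\le C\Bigl(\frac x{1+y}\Bigr)^nI(x).
$$
So the block $2^j\le1+y<2^{j+1}$ contributes at most $C2^jI(x)/x$ to the first
term of \eqref{Psiform} with $k=3$. Summing over $2^j\le1+x$, we get
$\Psi_3\le CI$, and hence $\psi\le CI$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{l:Q}
If $yw(y)$ is bounded and $\E\xi^2<\infty$, then $\Gamma-Q$ is bounded on
$[0,\infty)$.
\end{lemma}

\begin{proof}
Let $y\ge y_0$ and write $X=X_y$, $\gamma=\gamma(y)$. Both $|X|$ and $|\eta|$
are at most $\zeta:=\xi+\vb\tau$. Recall that $\gamma\le C/y$ and $X\le y/2$.
Considering the cases $|X|\le y$ and $X<-y$ separately, we get
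$$
\Bigl|e^{\gamma X}-1-\gamma X-\frac{\gamma^2}2\min(X^2,1+y^2)\Bigr|
\le C\gamma\min(\zeta^3/y^2,\zeta).
$$
Since $|X-\eta|\le w(y)\tau+(\xi-y/2)^+$,
$$
\bigl|\min(X^2,1+y^2)-\min(\eta^2,1+y^2)\bigr|
\le2w(y)\zeta\tau+4y(\xi-y/2)^+ .
$$
Take expectations and use $\E(e^{\gamma X}-1-\gamma X)=\gamma\mu(y)$. We obtain
$$
\bigl|w(y)\E\tau-\gamma(y)\sigma^2(y)/2\bigr|
\le C\bigl(\E\min(\zeta^3/y^2,\zeta)+y^{-2}+\E(\xi-y/2)^+\bigr).
$$
The right-hand side is integrable over $[y_0,\infty)$ because
$\E\zeta^2<\infty$. As $\sigma^2(y)\ge\sigma^2(0)>0$, the function $\gamma-Q'$
is integrable.
\end{proof}

\begin{remark}\label{rem:nonmon}
{\rm Some premium rates that are not monotone can be handled by comparison. Let
$v$ be measurable, bounded, bounded away from zero, and such that $\psi>0$. The
flow still preserves order, so $\psi$ is nonincreasing both in $x$ and in $v$.
For $x\ge a$, the value $\psi(x)$ lies between $\psi(a)p_a(x)$ and $p_a(x)$,
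where $p_a(x)$ is the probability of ever falling below $a$. This probability
depends only on $v$ above $a$. So a change of $v$ on a bounded interval that
keeps $\psi$ positive affects neither the order of $\psi$ nor, by the zero--one
law, whether ruin is certain.

Suppose now that $v_-\le v\le v_+$ at all large levels, where $v_\pm$ are
nonincreasing and satisfy \eqref{standing}, and $v_+-v_-$ is nonnegative and
integrable. Then $Q_+-Q_-$ is bounded, and so is $\Gamma_+-\Gamma_-$. To see
the latter, use the same $h$ and $y_0$ for both rates and consider
$$
\Xi(s,u):=s^{-1}\E\bigl(e^{s(\min(\xi,y/2)-u\tau)}-1\bigr),
$$
which vanishes at $(\gamma_\pm(y),v_\pm(y))$. For $u\le v_+(0)$ its derivative
in $s$ is at least $2h^2p$. Since $\E\tau e^{-t\tau}\le\E\tau\,\E e^{-t\tau}$
for $t\ge0$, we also have $\Xi(\gamma_-,v_+)\ge-(v_+-v_-)\E\tau$. Hence
$0\le\gamma_+-\gamma_-\le C(v_+-v_-)$. Theorem \ref{thm:main}(iii) and Theorem
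\ref{thm:small}, whenever they apply to $v_\pm$, therefore carry over to $v$.

This includes the hypothesis $|w(y)-\theta/y^\alpha|\le\pi(y)$ of \cite{DGKW},
where $0<\alpha\le1$ and $\pi$ is decreasing and integrable. As in the appendix
of that paper, replace $\pi$ by $\pi_1(y):=2\int_{y/2}^\infty\pi(t)t^{-1}dt$.
This is an integrable majorant of $\pi$ with $\pi_1'(y)=o(y^{-2})$, so the
functions $v_c+\theta/y^\alpha\pm\pi_1(y)$ are eventually decreasing.}
\end{remark}

\end{document}
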